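\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Vf}{\operatorname{Vf}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{result}[1]
  {\par\medskip\noindent\textsc{#1.}\ \itshape}{\par\medskip}

\title{The Voronoi Functional Falls Short of its Maximum\\
       by a Sum of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edelsbrunner, Glazyrin, Musin and Nikitenko proved that no geometric
triangulation of a finite planar set has a larger Voronoi functional than the
Delaunay triangulation. We give a short proof that uses integration by parts to
write the difference as a sum of integrals of squares. It needs no flips, no
case analysis and no general position, and it extends to weighted points.
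\end{abstract}

\section{Introduction}

Let $S\subseteq\R^2$ be finite and not contained in a line, and let $\Omega$ be
its convex hull. A \emph{geometric triangulation} of $S$ decomposes $\Omega$
into triangles that meet face to face and have exactly the points of $S$ as
vertices. It is a \emph{Delaunay triangulation} if the open circumdisk of every
triangle is disjoint from $S$. Many sums over triangles are extremal for
Delaunay triangulations; see \cite{Mus97}. Two of them matter here. Both are
defined by lifting the vertices to $\R^3$ and interpolating linearly. Rajan's
functional \cite{Raj94} is the volume between a paraboloid and the inscribed
lifted surface. Rippa's \emph{roughness} \cite{Rip90} is the Dirichlet energy of
the interpolant. Rippa showed by flipping edges that the Delaunay triangulation
minimizes it for every choice of heights; see also \cite{Gli05,Pow92}.

Our subject is the \emph{Voronoi functional} of Edelsbrunner, Glazyrin, Musin
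and Nikitenko \cite{EGMN17}, who also point to work of Akopyan \cite{Ako09}.
They give two proofs that the Delaunay triangulation maximizes it, and we know
of no others. Both start by representing the functional as an integral of
squared distances to nearest and nearest visible vertices. The first evaluates
the integrand for the Delaunay triangulation using a folded barycentric
subdivision. It bounds the integrand for other triangulations by a walk through
the triangles, with separate arguments for cycles and for points outside
$\Omega$. The second uses flips and distinguishes more than a dozen cases.

The proof in this paper has two steps. The divergence theorem shows that the
Voronoi functional is a constant minus one twelfth of the roughness of the
surface inscribed in the paraboloid. At this point one could quote Rippa's
theorem, but we do not. Instead, we overlay the two triangulations and integrate
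by parts along their edges. This gives an exact formula for the difference, in
which every term is visibly non-negative. Apart from elementary calculus, no
outside result is used.

\paragraph{Outline.}
Section \ref{sec2} turns the functional into an energy, and Section \ref{sec3}
completes the proof. Section \ref{sec4}, which the proof does not need, answers
a question from \cite{EGMN17} about weighted points. Section \ref{sec5} comments
on the method.

\section{The Voronoi Functional}
\label{sec2}

For a triangle $\Delta$ with side lengths $a,b,c$, circumcenter $z$, and
circumradius $R$, the functional of \cite{EGMN17} is
\begin{equation}
  \Vf(\Delta)=\tfrac1{12}\area(\Delta)\,(a^2+b^2+c^2-4R^2),
  \label{eq:def}
\end{equation}
and $\Vf(\K)$ is the sum of these values over the triangles of a geometric
triangulation $\K$.

\paragraph{Lifting.}
Write $\varpi(x)=\|x\|^2$. The \emph{lift} of $\K$ is the continuous function
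$u\colon\Omega\to\R$ that is affine on each triangle and equal to $\varpi$ on
$S$; see \cite{Ede01} for this classical construction. On $\Delta$, we have
\begin{equation}
  u(x)=\varpi(x)+R^2-\|x-z\|^2=2\ip{x}{z}+R^2-\|z\|^2 ,
  \label{eq:lift}
\end{equation}
since this function is affine and has the right values at the vertices. On
$\partial\Omega$, the lift interpolates between consecutive points of $S$, so
there it does not depend on $\K$.

Recall the \emph{midpoint rule}: the mean of a quadratic polynomial over a
triangle is the mean of its values at the three edge midpoints. For $u-\varpi$
on $\Delta$, these values are $a^2/4$, $b^2/4$, $c^2/4$. Hence
\begin{equation}
  \Vf(\Delta)=\int_\Delta\bigl(u-\varpi-\tfrac13R^2\bigr).
  \label{eq:int}
\end{equation}

\paragraph{Acute triangles.}
For acute $\Delta$, the functional is introduced in \cite{EGMN17} as the
integral of the squared distance to the nearest vertex. To see that this agrees
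with \eqref{eq:def}, cut $\Delta$ into six right triangles $AMz$, where $A$ is a
vertex and $M$ is the midpoint of an edge at $A$. On $AMz$, the nearest vertex
is $A$, and the midpoint rule gives
\begin{equation}
  \text{mean of }\ \|x-A\|^2+\|x-z\|^2\ =\ \tfrac23\|A-z\|^2 .
  \label{eq:right}
\end{equation}
Thus $\|x-A\|^2$ has the same mean over $AMz$ as $\frac23R^2-\|x-z\|^2$, which
is the integrand in \eqref{eq:int}.

\paragraph{Energy.}
When we add \eqref{eq:int} over all triangles, only one term depends on the
triangulation.

\begin{result}{Energy Lemma}
There is a constant $C$, depending only on $S$, such that every geometric
triangulation $\K$ of $S$, with lift $u$, satisfies
\[
  \Vf(\K)=C-\tfrac1{12}\int_\Omega\|\nabla u\|^2 .
\]
\end{result}
\begin{proof}
By \eqref{eq:lift}, we have $\nabla u=2z$ and
$R^2=u-\ip{x}{\nabla u}+\frac14\|\nabla u\|^2$ on each triangle. Since
$\operatorname{div}(ux)=2u+\ip{x}{\nabla u}$, substituting in \eqref{eq:int}
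gives
\[
  \Vf(\K)=\int_\Omega\bigl(\tfrac13\operatorname{div}(ux)-\varpi
          -\tfrac1{12}\|\nabla u\|^2\bigr).
\]
The vector field $ux$ is continuous and piecewise smooth. The integral of its
divergence is therefore determined by the values of $u$ on $\partial\Omega$,
which do not depend on $\K$.
\end{proof}

\section{Optimality}
\label{sec3}

Let $\K$ and $\D$ be geometric triangulations of $S$, with lifts $u$ and $v$.
Until we reach the theorem, both are arbitrary and their roles can be exchanged.
The difference $w=u-v$ vanishes on $S$ and on $\partial\Omega$. Sums over
$e\in\K$ or $f\in\D$ range over interior edges, and a prime denotes the
derivative by arc length along an edge.

\paragraph{Bends.}
Let $e\in\K$ be shared by the triangles $\Delta_-$ and $\Delta_+$, and let $n$
be its unit normal pointing into $\Delta_+$. The two affine pieces $u_-$ and
$u_+$ of the lift agree along $e$, so
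\[
  \nabla u_+-\nabla u_-=J_e\,n
\]
for a real number $J_e$, the \emph{bend} at $e$. It does not depend on which
triangle is called $\Delta_+$. If $P$ is the third vertex of $\Delta_+$, at
distance $h$ from the line of $e$, then \eqref{eq:lift} gives
\begin{equation}
  J_e\,h=u_+(P)-u_-(P)=\|P-z_-\|^2-R_-^2 .
  \label{eq:bend}
\end{equation}
So all bends of a Delaunay triangulation are non-negative. For $f\in\D$, we
write $J_f$ for the bend of $v$.

\paragraph{Crossings.}
No point of $S$ lies in the interior of an edge. Hence two edges $e\in\K$ and
$f\in\D$ whose interiors meet either coincide or cross at a single point $y$, at
an angle $\theta\in(0,\pi)$. We give such a \emph{crossing} the mass
\[
  m(y)=J_eJ_f\sin\theta .
\]
Masses may be negative. What matters is that they are symmetric in $\K$ and
$\D$.

\begin{result}{Crossing Lemma}
If $g\colon\Omega\to\R$ is continuous, piecewise smooth along every edge, and
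zero on $S$, then
\[
  \sum_{e\in\K}J_e\int_e g'w'\;=\;\sum_y m(y)\,g(y)
  \;=\;-\sum_{f\in\D}J_f\int_f g'w' .
\]
\end{result}
\begin{proof}
Along $e\in\K$, the slope $u'$ is constant, and $v'$ is constant except for a
jump by $J_f\sin\theta$ at each crossing. Since $g$ vanishes at both ends,
integration by parts gives $\int_e g'w'=\sum_{y\in e}g(y)J_f\sin\theta$.
Multiply by $J_e$ and sum to get the first equation. Exchanging $\K$ and $\D$
changes the sign of $w$ and gives the second.
\end{proof}

\paragraph{The sum of squares.}
Three applications of the lemma give the theorem of \cite{EGMN17}, together with
the exact difference.

\begin{result}{Voronoi Optimality Theorem}
For every Delaunay triangulation $\D$ and every geometric triangulation $\K$ of
$S$,
\begin{equation}
  \Vf(\D)-\Vf(\K)=\frac1{24}\sum_{f\in\D}J_f\int_f(w')^2\;\ge\;0 .
  \label{eq:main}
\end{equation}
\end{result}
\begin{proof}
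On each triangle of $\K$, the function $u$ is affine, so
$\ip{\nabla u}{\nabla w}=\operatorname{div}(w\nabla u)$. As $w=0$ on
$\partial\Omega$, the divergence theorem gives
$\int_\Omega\ip{\nabla u}{\nabla w}=-\sum_{e\in\K}J_e\int_e w$.
Along $e$, we have $(u-\varpi)''=-2$, and $w$ vanishes at both ends, so
$2\int_e w=\int_e(u-\varpi)'w'$. The Crossing Lemma with $g=u-\varpi$ now gives
\begin{equation}
  2\int_\Omega\ip{\nabla u}{\nabla w}=-\sum_y m(y)\,(u-\varpi)(y).
  \label{eq:u}
\end{equation}
Exchanging $\K$ and $\D$, we get
\begin{equation}
  2\int_\Omega\ip{\nabla v}{\nabla w}=\sum_y m(y)\,(v-\varpi)(y).
  \label{eq:v}
\end{equation}
Add the two equations and apply the Crossing Lemma with $g=w$:
\begin{equation}
  2\int_\Omega\bigl(\|\nabla u\|^2-\|\nabla v\|^2\bigr)
  =-\sum_y m(y)\,w(y)=\sum_{f\in\D}J_f\int_f(w')^2 .
  \label{eq:sum}
\end{equation}
By the Energy Lemma, the left-hand side is $24\,(\Vf(\D)-\Vf(\K))$. By
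\eqref{eq:bend}, every $J_f$ is non-negative.
\end{proof}

Since $\nabla v=2z$, the coefficient $J_f$ is twice the length of the Voronoi
edge dual to $f$. For an example, take the four points $(\pm1,0)$ and
$(0,\pm2)$. Formula \eqref{eq:def} gives
$\Vf(\D)-\Vf(\K)=\frac{31}{12}-\frac13=\frac94$. The short diagonal $f$ has
length $2$, bend $3$, and $|w'|=3$, so \eqref{eq:main} gives
$\frac1{24}\cdot3\cdot18=\frac94$ as well.

\paragraph{Equality.}
The formula also shows that Delaunay triangulations are the only maximizers.
Suppose \eqref{eq:main} vanishes, and let $f\in\D$ have $J_f>0$, so that $w=0$
on $f$. Along an edge of $\K$ crossing $f$, the function $w$ would be concave,
zero at both ends, and not affine, hence positive at the crossing. So there is
no such edge, and $f$ misses the interiors of the triangles of $\K$. It follows
that $v$ is affine on each of these triangles, that is, $u=v$. By
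\eqref{eq:lift}, every circumcircle of $\K$ is then a circumcircle of $\D$.

\section{Weighted Points}
\label{sec4}

The last paragraph of \cite{EGMN17} asks whether optimality persists for points
with weights. With the natural definition, it does, provided that every point is
a vertex of the weighted Delaunay triangulation.

\paragraph{The weighted functional.}
Give each $A\in S$ a weight $\omega_A\in\R$, write
$\pi_A(x)=\|x-A\|^2-\omega_A$, and let the lifts take the value
$\varpi(A)-\omega_A$ at $A$. Each triangle $\Delta$ has a unique center $z$ at
which $\pi_A$ takes the same value $\rho$ for all three vertices, and
\eqref{eq:lift} holds with $\rho$ in place of $R^2$. A triangulation is
\emph{weighted Delaunay} if $\pi_P(z)\ge\rho$ for all its triangles and all
$P\in S$. The right-hand side of \eqref{eq:bend} becomes $\pi_P(z_-)-\rho_-$, so
its bends are again non-negative.

For a vertex $A$ of $\Delta$ and an edge of $\Delta$ at $A$, let $\tau$ be the
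unit vector from $A$ along the edge, $n$ the inward unit normal, and $M$ the
orthogonal projection of $z$ to the line of the edge. We count the right
triangle $AMz$ with the signed area $\frac12\ip{z-A}{\tau}\ip{z-A}{n}$. The two
signed triangles of an edge add up to the signed cone from $z$ over that edge,
so all six add up to $\Delta$. Define $\Vf(\Delta)$ as the sum of the six signed
integrals $\pm\int_{AMz}\pi_A$. Let $\alpha_A(\K)$ be the total signed area of
the right triangles at $A$, over all $\Delta\in\K$.

By \eqref{eq:right}, the mean of $\pi_A-(u-\varpi)$ over $AMz$ is
$-\frac13(\rho+\omega_A)$. For zero weights, we thus recover \eqref{eq:int}. In
general, the proof of the Energy Lemma gives
\begin{equation}
  \Vf(\K)=C-\tfrac1{12}\int_\Omega\|\nabla u\|^2
           -\tfrac13\sum_{A\in S}\omega_A\,\alpha_A(\K),
  \label{eq:wenergy}
\end{equation}
where $C$ depends only on $\Omega$ and the boundary values of the lift.

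\begin{result}{Weighted Optimality Theorem}
If $\D$ and $\K$ are geometric triangulations with vertex set $S$, and $\D$ is
weighted Delaunay, then \eqref{eq:main} holds for the weighted functional.
\end{result}
\begin{proof}
The only change in the derivation of \eqref{eq:sum} is that $u-\varpi$ and
$v-\varpi$ now equal $-\omega_A$ at $A$. This produces endpoint terms in
\eqref{eq:u} and \eqref{eq:v}. Writing $\partial_e$ for the derivative along $e$
away from $A$, we obtain
\begin{align*}
  2\int_\Omega\bigl(\|\nabla u\|^2-\|\nabla v\|^2\bigr)
    &=\sum_{f\in\D}J_f\int_f(w')^2-\sum_{A\in S}\omega_A\beta_A,
      \quad\text{where}\\
  \beta_A&=\sum_{A\in e\in\K}J_e\,\partial_ew(A)
          +\sum_{A\in f\in\D}J_f\,\partial_fw(A).
\end{align*}
By \eqref{eq:wenergy}, it remains to show that
$\beta_A=8\,(\alpha_A(\K)-\alpha_A(\D))$.

The edges of both triangulations cut a neighborhood of $A$ in $\Omega$ into
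sectors. For a sector with unit side directions $\tau_1,\tau_2$ and inward unit
normals $n_1,n_2$, set
\[
  Q(p,r)=\ip{p}{\tau_1}\ip{r}{n_1}+\ip{p}{\tau_2}\ip{r}{n_2}.
\]
The frames $(\tau_1,n_1)$ and $(\tau_2,n_2)$ have opposite orientations, so
$Q(p,r)-Q(r,p)=\det(p,r)-\det(p,r)=0$. Now let $p$ and $r$ be the vectors $z-A$
for the triangles of $\K$ and $\D$ that contain the sector. Summing over
sectors, we have $2\alpha_A(\K)=\sum Q(p,p)$, because a side that is not along
an edge of $\K$ contributes two opposite terms. Likewise,
$2\alpha_A(\D)=\sum Q(r,r)$. By the symmetry of $Q$,
\[
  8\,(\alpha_A(\K)-\alpha_A(\D))=\sum Q(2p-2r,\,2p+2r).
\]
On a side with direction $\tau$, the factor $\ip{2p-2r}{\tau}$ is the derivative
of $w$ along the side, which is zero on $\partial\Omega$. On an interior side,
the factors $\ip{2p+2r}{n}$ of the two adjacent sectors add up to the bend of
$u$ plus the bend of $v$, a missing edge having bend zero. So the sum is
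$\beta_A$.
\end{proof}

\paragraph{Redundant points.}
The common vertex set is needed. Take an equilateral triangle with circumradius
$1$ and zero weights, and add its center $X=0$ with weight $-1-t$, where $t>0$.
The weighted Delaunay triangulation omits $X$, and its lift is constant. The
triangulation $\K$ that uses $X$ has $\int_\Omega\|\nabla u\|^2=3\sqrt3\,t^2$
and $\alpha_X(\K)=\frac34\sqrt3\,t^2$. By \eqref{eq:wenergy}, its functional is
larger by $\frac14\sqrt3\,t^3$.

\section{Discussion}
\label{sec5}

The Delaunay property enters the proof only through the sign of $J_f$; the
equation in \eqref{eq:main} holds for any two geometric triangulations. The
argument compares totals. It neither uses nor reproves the pointwise comparison
of integrands and the Voronoi Cell Decomposition Theorem of \cite{EGMN17}.

The mass of a crossing is borrowed from tropical geometry, where the same
expression is the intersection multiplicity of two curves \cite{RST05}. The
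exchange of roles in the Crossing Lemma is modeled on the symmetry of mixed
volumes, which Bobenko and Izmestiev \cite{BI08} have used in connection with
weighted Delaunay triangulations. Equation \eqref{eq:sum} proves Rippa's theorem
without flips when the heights lie on the paraboloid. Is there an equally simple
formula for arbitrary heights?

\begin{thebibliography}{10}

\bibitem{Ako09}
\textsc{A. V. Akopyan.}
Extremal properties of Delaunay triangulations (in Russian).
\emph{Trudy ISA RAS} \textbf{46} (2009), 174--187.
Cited after \cite{EGMN17}; not consulted.

\bibitem{BI08}
\textsc{A. I. Bobenko and I. Izmestiev.}
Alexandrov's theorem, weighted Delaunay triangulations, and mixed volumes.
\emph{Ann. Inst. Fourier} \textbf{58} (2008), 447--505.

\bibitem{Ede01}
\textsc{H. Edelsbrunner.}
\emph{Geometry and Topology for Mesh Generation.}
Cambridge Univ. Press, 2001.

\bibitem{EGMN17}
\textsc{H. Edelsbrunner, A. Glazyrin, O. R. Musin and A. Nikitenko.}
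The Voronoi functional is maximized by the Delaunay triangulation in the plane.
\emph{Combinatorica} \textbf{37} (2017), 887--910. arXiv:1411.6337.

\bibitem{Gli05}
\textsc{D. Glickenstein.}
Geometric triangulations and discrete Laplacians on manifolds.
arXiv:math/0508188, 2005.

\bibitem{Mus97}
\textsc{O. R. Musin.}
Properties of the Delaunay triangulation.
In \emph{Proc. 13th Ann. Sympos. Comput. Geom.}, 1997, 424--426.
arXiv:math/0312050.

\bibitem{Pow92}
\textsc{P. L. Powar.}
Minimal roughness property of the Delaunay triangulation: a shorter approach.
\emph{Comput. Aided Geom. Design} \textbf{9} (1992), 491--494.

\bibitem{Raj94}
\textsc{V. T. Rajan.}
Optimality of the Delaunay triangulation in $\R^d$.
\emph{Discrete Comput. Geom.} \textbf{12} (1994), 189--202.

\bibitem{RST05}
\textsc{J. Richter-Gebert, B. Sturmfels and T. Theobald.}
First steps in tropical geometry.
\emph{Contemp. Math.} \textbf{377} (2005), 289--317.

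\bibitem{Rip90}
\textsc{S. Rippa.}
Minimal roughness property of the Delaunay triangulation.
\emph{Comput. Aided Geom. Design} \textbf{7} (1990), 489--497.

\end{thebibliography}

\end{document}
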